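\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Rea}{Re}
\title[Ross's second conjecture: a short disproof]{A short proof of the finite-state counterexamples to Ross's second queueing conjecture}
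\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Shmalo showed that speeding up a certain 64-state Markov arrival rate increases the mean stationary workload of a single-server queue, contrary to Ross's second conjecture. We give a short, self-contained proof of this theorem, with a slightly larger workload gap. The arrival rate is a constant plus the real part of an eigenfunction of the generator, so two test functions in the stationary balance equation determine the mean workload accurately enough. No comparison queue, coupling or covariance calculation is needed. The same identity proves Shmalo's 128-state theorem on positive autocovariance, and it enlarges the traffic range of the 64-state example tenfold.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
A single server works at unit rate whenever work is present. Given a stationary nonnegative environment $(F(t))_{t\in\R}$, customers arrive as a Poisson process of intensity $\eps F(ct)$, where $\eps>0$ is the traffic level and $c>0$ is the modulation speed. Service times are independent of one another, of the environment and of the arrival times. Throughout the paper their law is
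\begin{equation}\label{eq:service}
 B\sim\Unif[0.99,1.01].
\end{equation}
Let $w_\eps(c)$ denote the time-stationary mean workload.

The second conjecture of Ross \cite{Ross78}, as formulated by Leskel\"a \cite[Problem~1]{Leskela22}, is that $w_\eps$ is a nonincreasing function of $c$ whenever $F$ is ergodic and the queue is stable. Shmalo \cite{Shmalo26} disproved it with two explicit Markov environments. We keep those environments and simplify the proof.

\subsection{The counterexamples}
Put $\theta=\pi/32$ and $\eta=1/2048$. On $\Z/64\Z$ define a generator and a rate function by
\begin{equation}\label{eq:generator}
 Qf(j)=\frac{f(j+1)-f(j)}{\sin\theta}
   +\frac{\eta}{64}\sum_k\bigl(f(k)-f(j)\bigr),
 \qquad g(j)=2+\cos\Bigl(\theta j+\frac\theta4\Bigr).
\end{equation}

\begin{theorem}[64 states]\label{thm:64}
Let $X$ be the stationary chain with generator \eqref{eq:generator}. Then $F(t)=g(X_t)$ is a stationary ergodic Markov chain on 64 distinct positive values, with a positive transition rate from each value to every other. For $0<\eps\le10^{-4}$, the stationary workload has a finite exponential moment at every speed, and
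\[
 w_\eps(3\pi)-w_\eps(2\pi)>\frac{\eps^2}{500}.
\]
\end{theorem}
This is the main result of \cite[Theorem~1.1]{Shmalo26}, where the gap is $\eps^2/600$. Remark~\ref{rem:range} extends it to $\eps\le10^{-3}$. The companion result \cite[Theorem~1.2]{Shmalo26} needs only one more eigenfunction.

\begin{theorem}[128 states and positive autocovariance]\label{thm:positive}
The intensity $F_+$ defined in Section~\ref{sec:positive} is a stationary Markov chain on 128 values in $(1,5)$. It has mean three, all its off-diagonal rates are positive, and $\Cov(F_+(0),F_+(t))>0$ for all $t\in\R$. For $0<\eps\le10^{-5}$, the stationary workload has a finite exponential moment, and its mean satisfies
\[
 w^+_\eps(3\pi)-w^+_\eps(2\pi)>\frac{\eps^2}{500}.
\]
\end{theorem}

\subsection{One identity in place of an expansion}
Let $V$ be the workload at time zero. The usual balance equation for $V^2$ expresses $\E V$ through $\E[F(0)V]$, and the difficulty is to estimate this mixed moment. In \cite{Shmalo26} it is handled by a general light-traffic expansion. The queue is coupled with a dominating Poisson queue, and each of the two is compared with an infinite-server system. The excess over infinite-server workload is shown to be monotone in the arrival configuration, which bounds the remainder. The leading term is then evaluated from the covariance of $F$ and a service kernel.

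We obtain the mixed moment from the balance equation itself. Suppose that $cQh=-zh$, and let $\psi$ solve $\psi'(v)+z\psi(v)=v$ with $\psi(0)=0$. Between arrivals, the test function $h(j)\psi(v)$ has drift exactly $-h(j)v$, even when the queue is empty. Hence $\E[h(X_0)V]$ equals the mean rate at which arrivals change the test function. The choice $h=1$ gives the balance equation for $V^2$, and the choice $h(j)=e^{\ii(\theta j+\theta/4)}$ gives the oscillating part of $\E[F(0)V]$. Both error terms, one from queueing and one from the randomness of $B$, are controlled by $|\psi''|\le1$.

\subsection{Relation to the literature}
Ross's first conjecture was proved by Rolski \cite{Rolski81}. The second holds for the classes of Markov environments studied by Chang, Chao and Pinedo \cite{CCP91} and by B\"auerle and Rolski \cite{BR98}.

The closest work is \cite{Shmalo26}, which contains the only earlier proof of these theorems known to us. Both environments, their parameters, the service law, the two speeds and the eigenvalue computations come from that paper. So do the use of the balance equation for $V^2$ and the idea of replacing $B$ by $1$ at a cost proportional to $\Var B$. Our Lemma~\ref{lem:speeds} is a variant of its Lemma~3.2, with lighter arithmetic because the two speeds are bounded separately. No result of \cite{Shmalo26} is assumed below.

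The tool we use is standard. Stationary balance equations are surveyed in \cite{Miyazawa94}. For Markov-modulated queues, generator and martingale methods appear in \cite{PZ89,AK00} and light-traffic limits in \cite{BS86}. Our identity is a linear combination of the classical transform and moment equations, with the transform evaluated at an eigenvalue of $-cQ$. Test functions adapted to the modulating chain through a Poisson equation are used in \cite{GHH24,HG26}, and test functions found by solving a differential equation for a prescribed drift are used in \cite{WG25}. What we add is the observation that one such test function does the work of the whole expansion in these examples.

Section~\ref{sec:identity} proves the identity. Section~\ref{sec:cycle} deduces Theorem~\ref{thm:64}, and Section~\ref{sec:positive} deduces Theorem~\ref{thm:positive}.

\section{A workload identity for eigenfunctions}\label{sec:identity}
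In this section $X$ is any stationary finite-state chain, $Q$ is its generator, and $F(t)=g(X_t)$ with
\[
 0\le g\le M,\qquad \eps M\le\tfrac12.
\]
Write $a=\E F(0)$ and $b_2=\E B^2$. By \eqref{eq:service}, $\E B=1$ and $\Var B=b_2-1=1/30000$. Inside expectations, functions on the state space are evaluated at $X_0$, and $B$ is independent of $(X_0,V)$.

For complex $z$ with $\Rea z\ge0$ and for $v\ge0$, set
\[
 \psi_z(v)=\frac{e^{-zv}-1+zv}{z^2}\quad(z\ne0),\qquad \psi_0(v)=\frac{v^2}2.
\]
Differentiation shows that
\begin{equation}\label{eq:psi}
 \psi_z(0)=\psi_z'(0)=0,\qquad
 \psi_z'(v)+z\psi_z(v)=v,\qquad
 |\psi_z''(v)|=|e^{-zv}|\le1.
\end{equation}

\begin{proposition}[Eigenfunction identity]\label{prop:identity}
For every $c>0$ we have $\E e^V<\infty$. If $cQh=-zh$ with $\Rea z\ge0$, then
\begin{equation}\label{eq:identity}
 \E[hV]=\eps\,\E\bigl[gh\,\bigl(\psi_z(V+B)-\psi_z(V)\bigr)\bigr].
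\end{equation}
\end{proposition}

\begin{proof}
Let $J(s,t]$ be the work arriving in $(s,t]$. The stationary workload \cite{Loynes62} is
\[
 V(t)=\sup_{s\le t}\bigl\{J(s,t]-(t-s)\bigr\},\qquad V=V(0).
\]
It is jointly stationary with $Y(t)=X_{ct}$. Rounding $s$ down to an integer gives $V\le\sup_{n\ge1}\{J(-n,0]-n+1\}$. Given $X$, the number of arrivals in $(-n,0]$ is Poisson with mean at most $n/2$. Since $\E e^B\le e^{1.01}<3$,
\[
 \E e^V\le\sum_{n\ge1}e^{1-n}\,\E e^{J(-n,0]}
 \le\sum_{n\ge1}\exp\Bigl\{1-n+\frac n2(\E e^B-1)\Bigr\}<\infty.
\]

Now write $\psi=\psi_z$ and follow $h(Y(t))\psi(V(t))$ over $0<t\le1$. Given the past of the environment and the arrivals, with current state $(Y,V)=(j,v)$, this process changes in three ways.
\begin{itemize}
\item Between jumps its derivative is $-h(j)\psi'(v)$. This also holds at $v=0$, since $\psi'(0)=0$.
\item At rate $cQ_{jk}$ the environment moves to $k\ne j$, which adds $(h(k)-h(j))\psi(v)$.
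\item At rate $\eps g(j)$ a customer arrives with a fresh service time $B$, which adds $h(j)(\psi(v+B)-\psi(v))$.
\end{itemize}
Almost surely the two kinds of jump never coincide. By the compensation formula \cite[Chapter~VIII]{Bremaud81}, the expected sum of the jumps is the expected time integral of rate times mean jump size, provided the same integral with absolute jump sizes is finite. All terms here are integrable, because $|\psi'(v)|\le v$, $|\psi(v)|\le v^2/2$ and $\E V^2<\infty$. By stationarity the total change has mean zero, so
\[
 0=\E\bigl[-h\psi'(V)+(cQh)\psi(V)+\eps gh\bigl(\psi(V+B)-\psi(V)\bigr)\bigr].
\]
The first two terms add up to $-h\,(\psi'(V)+z\psi(V))=-hV$, which proves \eqref{eq:identity}.
\end{proof}

\begin{corollary}\label{cor:estimate}
The mean $w=w_\eps(c)$ satisfies
\begin{equation}\label{eq:mean}
 (1-\eps a)w=\frac{\eps ab_2}2+\eps\,\E[(g-a)V],
 \qquad w\le\frac{\eps ab_2}{2(1-\eps M)}.
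\end{equation}
If $cQh=-zh$ with $\Rea z\ge0$ and $|h|\le1$, then
\begin{equation}\label{eq:mixed}
 \bigl|\E[hV]-\eps\,\E[gh]\,\psi_z(1)\bigr|
 \le\eps\Bigl(Mw+\frac{|\E[gh]|}{60000}\Bigr).
\end{equation}
\end{corollary}
\begin{proof}
For $h=1$ and $z=0$, identity \eqref{eq:identity} reads $w=\eps ab_2/2+\eps\E[gV]$. Together with $g\le M$, this gives \eqref{eq:mean}. Next, by \eqref{eq:psi},
\begin{equation}\label{eq:cross}
 |\psi_z(V+B)-\psi_z(V)-\psi_z(B)|
 =\Bigl|\int_0^V\!\!\int_0^B\psi_z''(x+y)\,dy\,dx\Bigr|\le VB.
\end{equation}
The right side of \eqref{eq:identity} is therefore within $\eps Mw$ of $\eps\,\E[gh]\,\E\psi_z(B)$. Finally, Taylor's formula at $1=\E B$ gives $|\E\psi_z(B)-\psi_z(1)|\le\frac12\Var B=1/60000$.
\end{proof}

\section{The 64-state example}\label{sec:cycle}
The speed will enter through
\[
 I_\delta(c)=\Rea\psi_z(1)=\Rea\Bigl(\frac1z-\frac{1-e^{-z}}{z^2}\Bigr),
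 \qquad z=c(\delta-\ii).
\]

\begin{lemma}[The two speeds]\label{lem:speeds}
If $0\le\delta\le1/20$, then $I_\delta(2\pi)<0.016$ and $I_\delta(3\pi)>0.022$.
\end{lemma}
\begin{proof}
Put $x=c\delta$, $p=1/(1+\delta^2)$ and $q=(1-\delta^2)/(1+\delta^2)^2$. Then
\[
 c^2\Rea z^{-1}=px,\qquad c^2\Rea z^{-2}=-q,\qquad
 0.99<(1-\delta^2)^3\le q\le p\le1.
\]
Moreover $e^{-z}=e^{-x}$ at $c=2\pi$, while $e^{-z}=-e^{-x}$ at $c=3\pi$. Using $e^{-x}\ge1-x$ in both cases,
\begin{align*}
 c=2\pi:&\qquad c^2I_\delta(c)=px+q(1-e^{-x})\le2x,\\
 c=3\pi:&\qquad c^2I_\delta(c)=px+q(1+e^{-x})\ge2q.
\end{align*}
Hence $I_\delta(2\pi)\le1/(20\pi)<0.016$ and $I_\delta(3\pi)>1.98/(9\pi^2)>0.022$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:64}]
The generator \eqref{eq:generator} preserves the uniform law, and its off-diagonal entries are at least $\eta/64$. Thus $X$ is irreducible and ergodic. The angle in $g(j)$ is $(4j+1)\pi/128$. It is never a multiple of $\pi$, so $1<g<3$. If $g(j)=g(k)$, then $4j+1\equiv\pm(4k+1)\pmod{256}$, and the minus sign is impossible modulo $4$. Hence $g$ is injective, and $F$ is the chain $X$ with its states relabelled.

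Let $h(j)=e^{\ii(\theta j+\theta/4)}$, so that $g=2+\Rea h$. Since $\E h=\E h^2=0$ and $|h|=1$, we have $a=2$ and $\E[gh]=1/2$. Also
\[
 Qh=\Bigl(\frac{e^{\ii\theta}-1}{\sin\theta}-\eta\Bigr)h=-(d-\ii)h,
 \qquad d=\tan\frac\pi{64}+\frac1{2048}.
\]
From $\pi/64<0.0491$ and $\cos(\pi/64)>0.998$ we get $d<0.0492+0.0005=0.0497$.

Apply Section~\ref{sec:identity} with $M=3$ and $\eps\le10^{-4}$. Proposition~\ref{prop:identity} gives the exponential moment, and \eqref{eq:mean} gives $w_\eps(c)<1.01\eps$. Since $\E[(g-2)V]=\Rea\E[hV]$, substituting \eqref{eq:mixed} with $z=c(d-\ii)$ into \eqref{eq:mean} yields
\begin{equation}\label{eq:final}
 (1-2\eps)w_\eps(c)=\eps b_2+\eps^2\bigl(\tfrac12I_d(c)+r_c\bigr),
 \qquad |r_c|\le3.03\eps+\frac1{120000}<0.0004.
\end{equation}
By Lemma~\ref{lem:speeds},
\[
 (1-2\eps)\bigl(w_\eps(3\pi)-w_\eps(2\pi)\bigr)
 >\eps^2(0.011-0.008-0.0008)>\frac{\eps^2}{500}.
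\]
As $0<1-2\eps<1$, the theorem follows.
\end{proof}

\begin{remark}[A larger traffic range]\label{rem:range}
Theorem~\ref{thm:64} holds for $0<\eps\le10^{-3}$. Indeed, the left side of \eqref{eq:cross} equals $|(1-e^{-zV})(1-e^{-zB})/z^2|$, which is at most $4c^{-2}\1_{\{V>0\}}$ for $z=c(d-\ii)$. Taking means in $V(1)-V(0)=J(0,1]-\int_0^1\1_{\{V(t)>0\}}\,dt$ gives $\Pp(V>0)=2\eps$. The error in \eqref{eq:final} therefore satisfies $|r_c|\le24\eps/c^2+1/120000$. For $\eps\le10^{-3}$ this gives $|r_{2\pi}|+|r_{3\pi}|<0.001$, and $0.011-0.008-0.001=1/500$.
\end{remark}

\section{The example with positive autocovariance}\label{sec:positive}
Following \cite[Section~4]{Shmalo26}, take states $(j,s)\in\Z/64\Z\times\{-1,1\}$ and put $\alpha=10^{-4}$ and $\zeta=10^{-5}$. The coordinate $j$ moves according to \eqref{eq:generator}, the sign $s$ flips at rate $\alpha/2$, and the whole state is resampled uniformly at rate $\zeta$. Call the resulting generator $Q_+$. The intensity $F_+$ is the function
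\[
 g_+(j,s)=3+s+\Rea h(j)
\]
of the stationary chain, with $h$ as in Section~\ref{sec:cycle}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Each of the three moves preserves the uniform law, so $a=3$, and resampling makes all off-diagonal rates positive. Since $g_+=g$ for $s=-1$ and $g_+=g+2$ for $s=1$, the function $g_+$ is injective with values in $(1,5)$.

Put $\beta=\alpha+\zeta$ and $\delta=d+\zeta$, so that $\beta<\delta<1/20$. Viewing $s$ and $h$ as functions of the state, both of mean zero, we have
\[
 Q_+s=-\beta s,\qquad Q_+h=-(\delta-\ii)h,\qquad
 \E[g_+s]=1,\qquad \E[g_+h]=\tfrac12.
\]
Consequently
\[
 \Cov(F_+(0),F_+(t))=\E\bigl[g_+\,e^{|t|Q_+}(s+\Rea h)\bigr]
 =e^{-\beta|t|}+\tfrac12e^{-\delta|t|}\cos t>0.
\]

Apply Section~\ref{sec:identity} with $M=5$ and $\eps\le10^{-5}$. It gives the exponential moment and $w^+_\eps(c)<2\eps$. Substituting \eqref{eq:mixed} for both $s$ and $h$ into \eqref{eq:mean},
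\[
 (1-3\eps)w^+_\eps(c)=\tfrac32\eps b_2
 +\eps^2\bigl(\psi_{c\beta}(1)+\tfrac12I_\delta(c)+r_c\bigr),
 \qquad |r_c|\le20\eps+\frac1{40000}<0.0003.
\]
For real $x>0$, Taylor's formula gives $\frac12-\frac x6\le\psi_x(1)\le\frac12$. Between $c=2\pi$ and $c=3\pi$, the term $\psi_{c\beta}(1)$ thus falls by at most $\pi\beta/2<0.0002$. By Lemma~\ref{lem:speeds},
\[
 w^+_\eps(3\pi)-w^+_\eps(2\pi)
 >\eps^2(0.011-0.008-0.0002-0.0006)>\frac{\eps^2}{500}.\qedhere
\]
\end{proof}

\section{Scope and further questions}
The argument is short because it uses the Markov structure of the examples. The expansion in \cite[Theorem~2.1]{Shmalo26} applies to all bounded stationary environments. We have bypassed it and do not reprove it, nor the results on repeated reversals and service laws drawn from it there. We also do not address the smallest number of states in a counterexample, or Leskel\"a's request for a necessary and sufficient condition for the ordering.

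\end{document}
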